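\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{geometry}

\begin{document}

\title{A Short Proof of the Dropout Bound for Uniformly Balanced Repeated
Measurements Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Majumdar, Dean and Lewis (2008) bounded from below the information on direct
effects that survives when the last $m$ periods of a Uniformly Balanced
Repeated Measurements Design (UBRMD) in $t$ periods are lost. We prove their
bound, with the same constant and hypotheses, without computing or inverting
any matrix. The proof applies the Cauchy--Schwarz and triangle inequalities
to a residual sum of squares and then completes a square. It follows that the
design stays connected if $t\geq 3m+2$, and so for $t\geq 5$ when only the
last period is at risk. The argument also identifies the designs that attain
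the bound.

\medskip

\noindent \textbf{Running Title}: A Short Proof of the Dropout Bound
\end{abstract}

\section{Introduction}

In a crossover experiment each subject is given a sequence of treatments, and
a response may depend both on the current treatment (the \emph{direct effect})
and on the previous one (the \emph{carry-over effect}); see Jones and Kenward
(2003). Subjects who leave early can upset even an optimal plan. Low, Lewis
and Prescott (1999) found that a Williams square of order $4$ without its last
period is \emph{disconnected}, meaning that some direct treatment contrasts
cannot be estimated.

That square is a \emph{Uniformly Balanced Repeated Measurements Design}
(UBRMD), a class whose optimality properties go back to Hedayat and
Afsarinejad (1978). We consider UBRMDs with $t$ treatments, $t$ periods and
$s=gt$ subjects. They are defined by three conditions:
\begin{itemize}
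\item[(a)] every treatment is given to $g$ subjects in every period;
\item[(b)] every subject receives every treatment once;
\item[(c)] every ordered pair of distinct treatments occurs $g$ times in
consecutive periods on the same subject.
\end{itemize}

Majumdar, Dean and Lewis (2008), referred to below as MDL, showed that the
failure at $t=4$ is exceptional. Their main result (Theorem 5; we use the
numbering of the arXiv version) is a lower bound on the eigenvalues of the
information matrix of any UBRMD that has lost its last $m$ periods. Their
general results on connectedness, loss of precision and efficiency rest on it.
Zhao and Majumdar (2012) continued the study of a single lost period. Zheng
(2013) characterized optimal approximate designs under a given dropout
distribution, and Godolphin and Godolphin (2019) found UBRMDs that stay
connected under any dropout after the second period.

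The only earlier proof of the bound that we know is that of MDL. It computes
the three blocks of the joint information matrix from incidence matrices,
constructs a generalized inverse of the carry-over block, and finds the least
eigenvalue of the matrix being inverted. It then bounds three matrix
expressions by means of a lemma on doubly stochastic matrices. The purpose of
this paper is to show that all of these steps can be dropped. If the
carry-over effects are left as free variables in a sum of squares, only their
length matters for the bound, and what remains is a quadratic in one real
variable.

Two ingredients are borrowed. The device of using (b) and (c) to exchange sums
over the observed periods for sums over the missing ones is that of MDL. The
description of information as a minimum over nuisance parameters is standard
(Pukelsheim (1993, Chapter 3)). For crossover designs, Kushner (1997) and
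Zheng (2013) minimize a scalar quadratic to bound the trace of the information
matrix from above, whereas we need a bound from below for each contrast.

Section 2 contains the complete proof and its consequences for connectedness
and precision. Section 3, which the proof does not need, settles the case of
equality and recovers the matrix formulae of MDL and their refined bound for a
special class of designs.

\section{Setup and general results}

The observations are assumed to follow the fixed effects model
\begin{equation}
Y=X_{S}\beta +X_{P}\alpha +X_{D}\tau +X_{C}\rho +\epsilon ,  \label{model}
\end{equation}
with subject effects $\beta$, period effects $\alpha$, direct effects $\tau$,
carry-over effects $\rho$, and uncorrelated errors of equal variance. There is
no carry-over into the first period. We write $\mathbf{1}$ for a vector of
ones and $\|\cdot\|$ for Euclidean length, and we call $x\in R^{t}$ a
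\emph{contrast} if $\mathbf{1}'x=0$.

The information matrix for the direct effects is $C_{D}=X_{D}'(I-H)X_{D}$,
where $H$ is the orthogonal projector onto the column space of
$(X_{S},X_{P},X_{C})$. Equivalently,
\begin{equation}
x'C_{D}x=\min_{y,\alpha ,\beta }\|X_{D}x+X_{C}y+X_{P}\alpha +X_{S}\beta \|^{2}.
\label{min}
\end{equation}
A constant added to every entry of $x$, or of $y$, can be absorbed in
$\alpha$. Hence $C_{D}\mathbf{1}=0$, and $y$ may be restricted to contrasts.

Let the \emph{planned design} $d_{\mathrm{plan}}$ be a UBRMD, and suppose that
all subjects complete the first $p=t-m$ periods. In the terminology of MDL,
these periods form the \emph{minimal design} $d_{\min}$, and the observations
actually obtained form the \emph{implemented design} $d_{\mathrm{imp}}$.
Deleting observations deletes squares from (\ref{min}), so
\begin{equation}
x'C_{D}^{d_{\mathrm{imp}}}x\geq x'C_{D}^{d_{\min }}x\quad \text{for all }x.
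\label{mono}
\end{equation}
It is therefore enough to study $d_{\min}$.

\medskip

\noindent \textbf{The $u$ and $v$ vectors.} Let $d(j,i)$ be the treatment
planned for subject $i$ in period $j$. Given contrasts $x$ and $y$, define
$u_{j},v_{j}\in R^{s}$ for all the planned periods $j=1,\ldots ,t$ by
\begin{equation*}
(u_{j})_{i}=x_{d(j,i)}/\sqrt{g},\qquad (v_{j})_{i}=y_{d(j,i)}/\sqrt{g}.
\end{equation*}
Each of the conditions (a), (b), (c) translates into a property of these
vectors.

\medskip

\noindent \textbf{Lemma 1} \ \textit{For any UBRMD and any contrasts $x$ and $y$,}
\begin{itemize}
\item[\textit{(i)}] $\mathbf{1}'u_{j}=\mathbf{1}'v_{j}=0$, $\|u_{j}\|=\|x\|$
\textit{and} $\|v_{j}\|=\|y\|$ \textit{for each} $j$;
\item[\textit{(ii)}] $\sum_{j=1}^{t}u_{j}=\sum_{j=1}^{t}v_{j}=0$;
\item[\textit{(iii)}] $\sum_{j=2}^{t}u_{j}'v_{j-1}=-x'y$.
\end{itemize}

\noindent \textbf{Proof} \ By (a), $\sqrt{g}\,u_{j}$ lists each entry of $x$
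exactly $g$ times. By (b), each entry of $\sqrt{g}\sum_{j}u_{j}$ is
$\mathbf{1}'x=0$. The same holds for $v_{j}$ and $y$. By (c), the sum in (iii)
is $\sum_{h\neq k}x_{h}y_{k}=(\mathbf{1}'x)(\mathbf{1}'y)-x'y=-x'y$.
$\blacksquare$

\medskip

The next result is Theorem 5 of MDL. We also allow $m=0$.

\medskip

\noindent \textbf{Theorem 2} \ \textit{Let $d_{\mathrm{plan}}$ be any UBRMD
with $t$ treatments, $t$ periods and $gt$ subjects, and let $m\geq 0$ and
$t\geq 2m+2$. Write $g\theta _{0}=0,g\theta _{1},\ldots ,g\theta _{t-1}$ for
the eigenvalues of $C_{D}^{d_{\min }}$. Then $\theta _{r}\geq \theta _{L}(t,m)$
for $r=1,\ldots ,t-1$, where}
\begin{equation*}
\theta _{L}(t,m)=\frac{t}{t-m}\left[ t-2m-\frac{t(m+1)^{2}}{\Delta }\right] ,
\qquad \Delta =(t-m)^{2}-(t+1)-m(m+1).
\end{equation*}

\noindent \textbf{Proof} \ Note that $\Delta =p(p-1)-(m+1)^{2}$, which is
positive because $p\geq m+2$. Let $x$ be a contrast of length $1$ and $y$ a
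contrast of length $b$. Arrange $(X_{D}x+X_{C}y)/\sqrt{g}$ as a table of
periods by subjects. Its rows are $z_{1}=u_{1}$ and $z_{j}=u_{j}+v_{j-1}$,
$j=2,\ldots ,p$. Each row has total zero by (i), so fitting period and subject
effects merely removes the subject means. Thus (\ref{min}) reads
\begin{equation}
x'C_{D}^{d_{\min }}x=g\min_{y}Q,\qquad
Q=\sum_{j=1}^{p}\|z_{j}\|^{2}-\frac{1}{p}\Big\|\sum_{j=1}^{p}z_{j}\Big\|^{2}.
\label{Q}
\end{equation}
By (i), (iii) and the Cauchy--Schwarz inequality,
\begin{equation}
\sum_{j=1}^{p}\|z_{j}\|^{2}
=p+(p-1)b^{2}-2\Big(x'y+\sum_{j=p+1}^{t}u_{j}'v_{j-1}\Big)
\geq p+(p-1)b^{2}-2(m+1)b.  \label{CS}
\end{equation}
By (i), (ii) and the triangle inequality,
\begin{equation}
\Big\|\sum_{j=1}^{p}z_{j}\Big\|
=\Big\|\sum_{j=p+1}^{t}u_{j}+\sum_{j=p}^{t}v_{j}\Big\|\leq m+(m+1)b.
\label{tri}
\end{equation}
Substitute these in $Q$ and use $p+m=t$. With $b_{0}=t(m+1)/\Delta $, we get
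\begin{equation}
pQ\geq t(t-2m)-2t(m+1)b+\Delta b^{2}=p\,\theta _{L}(t,m)+\Delta (b-b_{0})^{2}.
\label{square}
\end{equation}
Hence $x'C_{D}^{d_{\min }}x\geq g\theta _{L}(t,m)$ for every contrast $x$ of
length $1$. $\blacksquare$

\medskip

We now draw the two main consequences, which correspond to Corollaries 6--8 of
MDL. They gave the threshold for connectedness as a cubic inequality and solved
it for $m=1$ and $m=2$. It can be solved for every $m$.

\medskip

\noindent \textbf{Corollary 3} \ \textit{If $m\geq 1$ and $t\geq 3m+2$, then
$d_{\min }$ and $d_{\mathrm{imp}}$ are connected. This applies to $t\geq 5$
when $m=1$, and to $t\geq 8$ when $m=2$.}

\medskip

\noindent \textbf{Proof} \ We have $\Delta /t=t-2m-1-(m+1)/t>m+\frac{1}{2}$.
Thus $(t-2m)\Delta /t>(m+2)(m+\frac{1}{2})>(m+1)^{2}$, which says that
$\theta _{L}(t,m)>0$. Now use Theorem 2 and (\ref{mono}). $\blacksquare$

\medskip

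For $2m+2\leq t\leq 3m+1$ we have $(t-2m)\Delta /t<(m+1)m$, so Corollary 3
covers all the cases with $m\geq 1$ in which the bound is positive. For a
connected design $d$, let $H_{d}$ be the harmonic mean of the nonzero
eigenvalues of $C_{D}^{d}$.

\medskip

\noindent \textbf{Corollary 4} \ \textit{If $m\geq 1$ and $t\geq 3m+2$, the
relative loss of precision satisfies}
\begin{equation*}
1-\frac{H_{d_{\mathrm{imp}}}}{H_{d_{\mathrm{plan}}}}
\leq 1-\frac{(t^{2}-t-1)\,\theta _{L}(t,m)}{t(t-2)(t+1)}.
\end{equation*}

\noindent \textbf{Proof} \ Theorem 2 and (\ref{mono}) give
$H_{d_{\mathrm{imp}}}\geq g\theta _{L}(t,m)$. When no period is removed, the
choice $y=b_{0}x$ makes (\ref{CS}) and (\ref{tri}) equalities for every unit
contrast $x$. So $H_{d_{\mathrm{plan}}}=g\theta _{L}(t,0)
=gt(t-2)(t+1)/(t^{2}-t-1)$, the value known from Hedayat and Afsarinejad
(1978). $\blacksquare$

\section{Further results for special designs}

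Since only two estimates were made in proving Theorem 2, it is easy to see
which designs are the worst, and how the bound improves for better ones. In
this section $m\geq 1$ and $t\geq 2m+2$.

\medskip

\noindent \textbf{Theorem 5} \ \textit{(i) The least of
$\theta _{1},\ldots ,\theta _{t-1}$ equals $\theta _{L}(t,m)$ if and only if
the treatments can be divided into two nonempty sets so that no subject moves
from one set to the other within periods $t-m,\ldots ,t$ of
$d_{\mathrm{plan}}$.}

\textit{(ii) For every even $t\geq 4m+2$, some UBRMD has this property.}

\medskip

\noindent \textbf{Proof} \ \textit{(i)} Suppose a unit contrast $x$ attains
the bound, and let $y$ minimize $Q$. Then $b=b_{0}>0$ by (\ref{square}), and
(\ref{CS}) is an equality. This forces $y=bx$ and $v_{j-1}=bu_{j}$ for $j>p$,
whence $u_{p}=\cdots =u_{t}$. The set $\{h:x_{h}>0\}$ and its complement give
the division. Conversely, given a division, take a unit contrast $x$ that is
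constant on each set, and put $y=b_{0}x$. Then $u_{p}=\cdots =u_{t}$, both
(\ref{CS}) and (\ref{tri}) are equalities, and $Q=\theta _{L}(t,m)$.

\textit{(ii)} We use the familiar method of symmetrizing a sequence. Let
$t=2n$, and divide the treatments into sets $A$ and $B$ of size $n$. Form a
word of $n$ letters $A$ and $n$ letters $B$ as follows. It has
$\lfloor n/2\rfloor +1$ runs of $A$ alternating with $\lceil n/2\rceil $ runs
of $B$. It ends with a run of $A$ of length $\lceil n/2\rceil \geq m+1$, and
the other runs of $A$ have length $1$. Assign one subject to each ordering of
the treatments that follows this word, or the word with $A$ and $B$ exchanged.
Then (b) and the property in (i) hold.

The design is invariant under all treatment permutations that preserve or
exchange the two sets. This group is transitive on treatments, which gives
(a). It is also transitive on the $2n^{2}$ ordered pairs from different sets,
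and on the $2n(n-1)$ ordered pairs of distinct treatments from the same set.
Each subject supplies $n$ consecutive pairs of the first kind and $n-1$ of the
second. So every pair occurs $s/(2n)=g$ times, which gives (c). $\blacksquare$

\medskip

\noindent \textbf{Example 6} \ Let $t=6$ and $m=1$. Add each residue modulo $6$
to the sequence $(0,2,1,4,5,3)$ to get six treatment sequences. The successive
differences $2,5,3,1,4$ are distinct, so this is a UBRMD with $g=1$. The last
two treatments of each subject have the same parity. Hence the least nonzero
eigenvalue of $C_{D}^{d_{\min }}$ is exactly $\theta _{L}(6,1)=3$.

\medskip

\noindent \textbf{The joint information matrix.} The formulae from which MDL
start can be read off from Section 2. Let $P_{j}$ be the treatment by subject
incidence matrix of period $j$, and put $G_{jk}=P_{j}P_{k}'/g$. Then
$u_{j}'v_{k}=x'G_{jk}y$. Also $G_{jj}=I$, which implies
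$\|G_{jk}w\|\leq \|w\|$ for all $w$. For arbitrary contrasts $x$ and $y$, the
equalities in (\ref{CS}) and (\ref{tri}), with the leading term $p$ of
(\ref{CS}) replaced by $p\|x\|^{2}$, give
\begin{equation}
pQ=x'F_{11}x-2x'F_{12}y+y'F_{22}y,  \label{exact}
\end{equation}
where, with all indices at most $t$,
\begin{gather*}
F_{11}=p^{2}I-\sum_{j,k>p}G_{jk},\qquad F_{22}=p(p-1)I-\sum_{j,k\geq p}G_{jk},\\
F_{12}=pI+p\sum_{j>p}G_{j,j-1}+\sum_{j>p}\sum_{k\geq p}G_{jk}.
\end{gather*}
Now $gQ$ is the quadratic form of the joint information matrix for direct and
carry-over effects, whose blocks have zero row and column sums. The projector
$K=I-\mathbf{1}\mathbf{1}'/t$ commutes with every $G_{jk}$, so these blocks are
\begin{equation*}
C_{11}=\frac{g}{p}KF_{11},\qquad C_{12}=-\frac{g}{p}KF_{12},\qquad
C_{22}=\frac{g}{p}KF_{22}.
\end{equation*}
Moreover $w'F_{22}w\geq \Delta \|w\|^{2}$ for all $w$, so $F_{22}$ is
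invertible and $(p/g)F_{22}^{-1}$ is a generalized inverse of $C_{22}$. These
statements are Theorem 4 of MDL.

\medskip

\noindent \textbf{Designs of type $\mathcal{W}_{m}$.} MDL give this name to a
UBRMD whose subjects fall into $g$ groups of size $t$ with the following
property. In each group, and for any two distinct periods $j,k\geq p$, the
treatments in period $k$ are obtained from those in period $j$ by a cyclic
permutation of all $t$ treatments. The next result slightly sharpens their
Theorem 9, which has $\Delta $ in place of $\Delta ^{\ast }$.

\medskip

\noindent \textbf{Theorem 7} \ \textit{Let $d_{\mathrm{plan}}$ be of type
$\mathcal{W}_{m}$, and put $\psi =\cos (2\pi /t)$ and
$\Delta ^{\ast }=\Delta +m(m+1)(1-\psi )$. Then for $r=1,\ldots ,t-1$,}
\begin{equation*}
\theta _{r}\geq \frac{t}{t-m}\left[ t-2m+\frac{m(m-1)(1-\psi )}{t}
-\frac{t(1+2m\psi +m^{2})}{\Delta ^{\ast }}\right] .
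\end{equation*}

\noindent \textbf{Proof} \ If $\Pi $ is the matrix of a $t$-cycle, the
eigenvalues of $(\Pi +\Pi ')/2$ on contrasts are $\cos (2\pi r/t)$,
$r=1,\ldots ,t-1$. For distinct $j,k\geq p$, the matrix $G_{jk}$ is an average
of such matrices $\Pi $, so $w'G_{jk}w\leq \psi \|w\|^{2}$ for every contrast
$w$. Further, $F_{12}-tI$ is a sum of $mt$ of these $G_{jk}$, counted with
repetition. For contrasts with $\|x\|=1$ and $\|y\|=b$ it follows that
\begin{gather*}
x'F_{11}x\geq t(t-2m)+m(m-1)(1-\psi ),\qquad y'F_{22}y\geq \Delta ^{\ast }b^{2},\\
\|F_{12}'x\|^{2}\leq t^{2}(1+2m\psi +m^{2}).
\end{gather*}
By (\ref{exact}), $pQ\geq x'F_{11}x-2b\|F_{12}'x\|+\Delta ^{\ast }b^{2}
\geq x'F_{11}x-\|F_{12}'x\|^{2}/\Delta ^{\ast }$, and the result follows from
(\ref{Q}). $\blacksquare$

\medskip

For $m=1$ this bound coincides with the eigenvalue $\theta _{1}$ that MDL
compute, in their Theorem 10(i), for replicates of a single square of type
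$\mathcal{W}_{1}$. It is therefore attained by those designs.

\begin{center}
\bigskip {\large References}
\end{center}

Godolphin, P. J. and Godolphin, E. J. (2019). Robustness of crossover trials
against subject drop-out -- examples of perpetually connected designs.
\textit{Statist. Methods Med. Res.} \textbf{28}, 788-800.

Hedayat, A. S. and Afsarinejad, K. (1978). Repeated measurements designs, II.
\textit{Ann. Statist.} \textbf{6}, 619-628.

Jones, B. and Kenward, M. G. (2003). \textit{Design and Analysis of Cross-over
Trials}. CRC Press, London.

Kushner, H. B. (1997). Optimal repeated measurements designs: the linear
optimality equations. \textit{Ann. Statist.} \textbf{25}, 2328-2344.

Low, J. L., Lewis, S. M. and Prescott, P. (1999). Assessing robustness of
crossover designs to subjects dropping out. \textit{Statistics and Computing}
\textbf{9}, 219-227.

Majumdar, D., Dean, A. M. and Lewis, S. M. (2008). Uniformly balanced repeated
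measurements designs in the presence of subject dropout. \textit{Statist.
Sinica} \textbf{18}, 235-253. arXiv:0710.0685.

Pukelsheim, F. (1993). \textit{Optimal Design of Experiments}. Wiley, New York.

Zhao, S. and Majumdar, D. (2012). On uniformly balanced crossover designs
efficient under subject dropout. \textit{J. Statist. Theory Pract.}
\textbf{6}, 178-189.

Zheng, W. (2013). Universally optimal crossover designs under subject dropout.
\textit{Ann. Statist.} \textbf{41}, 63-90.

\end{document}
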